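# On the accuracy of the replica free energy for a particle in a finite-dimensional logarithmic landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a classical particle in an $N$-dimensional Gaussian landscape with logarithmically growing correlations, confined to a ball of radius $R\sqrt N$. We prove that the replica expression for its free energy, including the term of order $N$ that does not grow with $R$, is correct up to an additive error $O(\ln(N\ln R))$. The estimate holds in every dimension, for $R$ above a fixed power of $2N$, and uniformly from zero temperature through the freezing transition. The multifractal moments of the Gibbs measure follow to the same accuracy. The proof uses the Möbius symmetry of the landscape in place of an expansion around the marginally stable saddle point.

---

Let a particle move in a centred Gaussian potential $V$ on $\mathbb R^N$ with

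$$\mathbb E[V(x)-V(x')]^2=2Ng^2\ln\Big(1+\frac{|x-x'|^2}{2Na^2}\Big).\tag{1}$$

We use units $g=a=1$. At temperature $T=1/\beta$ the free energy is

$$F=-T\,\mathbb E\ln Z(\beta),\qquad Z(\beta)=\int_{|x|\le R\sqrt N}e^{-\beta V(x)}dx,\tag{2}$$

and at $T=0$ it is the mean minimum of $V$. The spatial structure of the Gibbs measure is described by the moments $m_q=Z(q\beta)/Z(\beta)^q$.

The replica theory of such systems goes back to Mézard, Parisi and Engel [1]. Fyodorov and Sommers [2] found that the choice (1) separates one-step from full replica symmetry breaking. Taking $N\to\infty$ and then $R\to\infty$ gives the central formula of Fyodorov's review [3]:

$$F\approx-N\ln R\times\begin{cases}T+1/T,&T>1,\\ 2,&T<1.\end{cases}\tag{3}$$

This is the freezing transition of the Random Energy Model [4], which Carpentier and Le Doussal [5] also predicted in finite dimension. The review points out that the low-temperature solution is only marginally stable, and it leaves the expansion around $N=\infty$ as a difficult open task.

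Later rigorous work treats one limit at a time. Klimovsky [6] and Ben Arous and Kivimae [7] proved Parisi-type formulas as $N\to\infty$ with the other parameters fixed, with error $o(N)$. For fixed $N$, the minimum and the glassy phase of log-correlated fields are understood in detail [8], including the correction $\frac32\ln\ln R$, but the constants there depend on $N$ in an uncontrolled way. Marginal stability can cause large corrections. In the Sherrington–Kirkpatrick model at low temperature, Aronow and Lopatto [9] place the correction to the total free energy between the orders $N^{1/12}$ and $N^{1/3}$.

We show that for the landscape (1) the correction is at most logarithmic, in both parameters at once. Put

$$\psi(T)=-\frac12-\frac{(1-T)^2}{2T}\ln(1-T)+\frac T2\ln(2\pi eT),\qquad \psi(0)=0,$$

$$p(T,R)=\begin{cases}2\ln R+1-\ln2+\psi(T),&T\le1,\\[2pt] \dfrac{T+\beta}{2}\ln\dfrac{R^2}{1+\beta^2}+\dfrac\beta2+\dfrac T2\ln(2\pi e),&T\ge1.\end{cases}\tag{4}$$

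Up to $O(R^{-2})$, this is the value of the one-step replica functional of Section 2.

**Theorem.** *For every $A\ge2$ there are constants $C_0,C$ such that, for all $N\ge1$, $R\ge(2N)^{C_0}$ and $0\le T\le A$,*

$$-C\le F+Np(T,R)\le C\ln(N\ln R).\tag{5}$$

The error is thus the iterated logarithm of the sample volume. The terms of (4) proportional to $\ln R$ give (3) along any joint limit in this range. The remaining terms give the exact order-$N$ contribution whenever $\ln\ln R=o(N)$. For instance,

$$\mathbb E\min V=-N(2\ln R+1-\ln2)+O(\ln N+\ln\ln R).$$

Since $V$ and $-V$ have the same law, we also get, for fixed $T>0$ and $q\ne0$,

$$\mathbb E\ln m_q=N\beta\big[\,|q|\,p(T/|q|,R)-q\,p(T,R)\big]+O(\ln(N\ln R)).$$

The $\ln\ln R$ in (5) is the size of the correction found in [8]. We do not determine the coefficients of the logarithms, and we do not treat bounded $R$ as $N\to\infty$.

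The left inequality in (5) comes from Guerra's interpolation [10]. For the right one we build a state level by level, in the spirit of Subag and of Huang and Sellke [11], using Kac–Rice counting [12]. The obstacle is that the barrier conditions in this construction are tight at every overlap. We obtain them from a translation symmetry in hyperbolic space. The idea of bounding a persistence probability through the position of a maximum is Molchan's [13].

## 1. Hyperbolic extension of the landscape

Put

$$n=N\ln R,\qquad\Lambda=\ln n,\qquad L=n^2,\qquad\eta=n^{-6}.$$

The constant $C_0$ is fixed last, so $n$ and $(\ln R)/\Lambda$ are as large as we wish. The letters $C,c$ denote positive constants independent of $N,R,T$.

An event is *non-negligible* if its probability is at least $n^{-C}$. An estimate is *overwhelming* if its failure probability can be made smaller than any prescribed power of $1/n$ by enlarging the constants in it. Such an estimate can be added to a non-negligible event.

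The quantity $T\ln(Z/\mathrm{Vol})$ is nonincreasing in $T$, and $|\ln\mathrm{Vol}|\le Cn$. This reduces (5) for $1-1/n<T<1$ to the endpoints, and the right inequality for $T<1/n$ to $T=1/n$. The case $T=0$ is a limit.

Rescale $x$ by $\sqrt N$ and put $X=-V$. Identify $\mathbb R^N$ with the horosphere $h=1$ in the upper half-space $\mathbb H^{N+1}=\{(x,h):h>0\}$, where

$$\cosh d=\frac{|x-x'|^2+h^2+h'^2}{2hh'}.$$

We extend $X$ to $\mathbb H^{N+1}$ by the invariant rule $\mathbb E[X(p)-X(p')]^2=2N\ln\cosh d(p,p')$. This kernel is classical [14].

Given a base point $z$, represent a point at distance $r$ in direction $\sigma\in S^N$ by its Klein coordinate $y=\sigma\tanh r$. Since $\cosh d=(1-y\cdot y')/\sqrt{(1-|y|^2)(1-|y'|^2)}$, we have

$$X=X(z)+\nabla X(z)\cdot y+X_z(y),\qquad\mathbb EX_z(y)X_z(y')=N\xi(y\cdot y'),\tag{6}$$

$$\xi(q)=-\ln(1-q)-q=\sum_{j\ge2}q^j/j.$$

The series constructs the field. At a fixed point $z$ the gradient has independent components of variance $N$ and is independent of $X_z$, whose law we call $\mathbb P_0$. The function $\xi$ is nonnegative and convex, with tangents

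$$\xi(q)\ge\alpha q-\phi(\alpha),\qquad\phi(\alpha)=\alpha-\ln(1+\alpha).\tag{7}$$

By the series, the first two derivatives of $X$ on a unit ball have a supremum with mean $O(N)$ and Gaussian tails of variance $O(N)$. A ball of radius $3L$ is covered by $e^{Cn^3}$ unit balls. Hence, with probability at least $1-e^{-n}$, these derivatives are at most $n^3$ throughout such a ball. We call this *regularity* and include it in all events.

The next use of Ehrhard's inequality follows Paouris and Valettas; see also Chen [15].

**Lemma 1.** *Let $Y$ be a convex function of a Gaussian field with $\mathbb P(Y\ge u)\le Ce^{-u}$. If $Y\ge-C\Lambda$ is non-negligible, then $Y\ge-C'\Lambda$ is overwhelming.*

*Proof.* Ehrhard's inequality says that $\Phi^{-1}(\mathbb P(Y\le u))$ is concave in $u$, where $\Phi$ is the normal distribution function. This function is at most $C\sqrt\Lambda$ at $u=-C\Lambda-1$. By the tail bound it has grown by $\sqrt\Lambda$ at some $u=O(\Lambda)$. Its slope to the left of $-C\Lambda-1$ is therefore at least $c/\sqrt\Lambda$. ∎

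## 2. The replica bound in finite dimension

Let $z=(x_z,b)$ with $R/2\le b\le2R$. Let $\Gamma$ be a part of the horosphere $h=1$ reached from $z$ by rays whose initial direction has vertical component at most $\eta$ in absolute value. On $\Gamma$,

$$\cosh d(z,\cdot)=\frac b{1-y_{\rm vert}}=b(1+O(\eta)).\tag{8}$$

Put $Z_\Gamma=N^{N/2}\int_\Gamma e^{\beta X_z}dx$.

**Lemma 2.** *(a) The left inequality in (5) holds. (b) For $1/n\le T\le1-1/n$,*

$$\mathbb EZ_\Gamma^T\le C\exp\{N(2\ln b+\psi(T))\}.$$

*Proof.* Take $0<a_0\le a_1$, $0<m\le1$ and $\mu>0$. Put $d_i=\ln a_i+1-a_i$, $\mu_1=\mu+m\beta(a_1-a_0)$ and $u=|x-x'|^2/2$. By convexity, $-\ln(1+u)+a_iu\ge d_i$.

With standard Gaussian vectors $G_0,G_1$, let $Z_t$ be the partition function of

$$\sqrt t\,X+\sqrt{(1-t)N}\,(\sqrt{a_0}\,G_0+\sqrt{a_1-a_0}\,G_1)\cdot x-\tfrac12(1-t)m\beta N(a_1-a_0)|x|^2 .$$

Let $\mathcal G(t)=(T/m)\,\mathbb E\ln\mathbb E_1Z_t^m$, where $\mathbb E_1$ averages over $G_1$. With $D_i=-\ln(1+u)-a_i\,x\cdot x'$, Gaussian integration by parts gives

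$$\mathcal G'=\frac{\beta N}2\,\mathbb E\Big[\big\langle D_1(x,x)+m(a_1-a_0)|x|^2\big\rangle-(1-m)\langle D_1\rangle_1-m\langle D_0\rangle_0\Big].$$

Here $G_1$ is reweighted by $Z_t^m/\mathbb E_1Z_t^m$. The two replicas share $G_1$ in $\langle\cdot\rangle_1$ and have independent copies of it in $\langle\cdot\rangle_0$.

All one-replica marginals coincide, so terms $k(x)+k(x')$ in the covariance of $X$ cancel. After writing $-x\cdot x'=u-(|x|^2+|x'|^2)/2$, the terms in $|x|^2$ cancel too. Thus

$$\mathcal G'\le-\tfrac12\beta N[(1-m)d_1+md_0].$$

At $t=0$, bound the indicator of the ball by $e^{\beta\mu N(R^2-|x|^2)/2}$ and do the Gaussian integrals. This gives $-F\le N[\mathcal P(R)+a_0/2\mu]$, where

$$\mathcal P(R)=\frac{\mu R^2}2+\frac T{2m}\ln\frac{\mu_1}\mu+\frac T2\ln\frac{2\pi T}{\mu_1}-\frac\beta2[(1-m)d_1+md_0].$$

For $T\le1-1/n$ choose $m=T$, $a_1=1-T$ and $a_0=\mu=2/R^2$. For $T\ge1$ choose $m=1$, $a_1=a_0=(1+\beta^2)/R^2$ and $\mu=Ta_0$. Both choices give $p+O(R^{-2})$, proving (a).

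For (b), centre the coordinates at $x_z$ and take $m=T$, $a_1=1-T$, $a_0=\mu=b^{-2}$. By (6) and (8), the covariance on $\Gamma$ is

$$N[-\ln(1+u)+a_0u-d_0]+O(N\eta),$$

and $|x|^2\le b^2(1+C\eta)$ there. Repeat the interpolation without $G_0$, now for $\mathcal G(t)=\ln\mathbb EZ_t^T$. The derivative obeys the same bound up to $O(\beta N\eta)$. Hence $\ln\mathbb EZ_\Gamma^T\le N\mathcal P(b)+C$, and $\mathcal P(b)=2\ln b+\psi+O(b^{-2})$. ∎

## 3. The highest point of a nearly critical sphere

Fix a large constant $K$ and put $\delta=(K\Lambda/N)^{1/3}$. Call $N$ *large* if $N\ge C_1\Lambda$, where $C_1\gg K$ so that $\delta$ is small. Call $N$ *small* otherwise.

Let $S$ be the sphere of radius $\rho$ about a point $o$, inside a totally geodesic subspace of dimension $k+1$, where $k\in\{N-1,N-2\}$. Let $z$ maximize $X$ on $S$, and let $\hat r$ be the outward normal at $z$. Put

$$\kappa=\tanh\rho,\qquad\gamma=2\kappa^2-1,\qquad s=\frac{\partial_\rho X(z)}{N\kappa}.$$

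Applying (6) to the point $o$ gives

$$X(z)-X(o)=N\kappa^2s-X_z(-\kappa\hat r).\tag{9}$$

For large $N$ we use two choices of radius, each with a window $I$ for $s$:

- **(I)** $\gamma=\delta$, with $I=[2-\delta^2/2,\,2+\delta^2/2]$.
- **(II)** $1/A\le\sinh\rho\le1-\delta$, so that $\gamma\le-\delta$, with $I=[-n^4,n^4]$.

For small $N$ we always take $\rho=0$ and $z=o$, and we drop all conditions on $s$. Then $X_z$ has law $\mathbb P_0$, all terms $O(N)$ are $O(\Lambda)$, and $|\nabla X(z)|\le C\Lambda$ overwhelmingly.

**Lemma 3.** *Let $N$ be large.*

*(a) $\mathbb P(s\notin I)\le n^{C-cK}$, with $C,c$ independent of $K$. For any event $E$ concerning $(s,X_z)$ and invariant under rotations of $T_zS$, with sections $E_s$,*

$$\mathbb P(E,\ s\in I)\le n^C\sup_{s\in I}\mathbb P_0(E_s)^{1/2}.$$

*(b) In case (II) with $k$ even, $\mathbb E[X(z)-X(o)]\ge N\sinh\rho-C$.*

*Proof.* At a fixed point of $S$ the Hessian of $X|_S$ is $N(H-s)$. Here $H$ is a $k\times k$ GOE matrix with off-diagonal variance $1/N$, determined by $X_z$. The variable $s$ is an independent centred Gaussian of variance $1/(N\kappa^2)$.

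We use two published facts. Kösters [16] showed that

$$\sum_k\frac{x^k}{k!}\,\mathbb E\det(\lambda-\mathsf H_k)^2=\frac{e^{\lambda^2x/(1+x)}}{(1-x)^{5/2}(1+x)^{1/2}}\tag{10}$$

for GOE matrices $\mathsf H_k$ with off-diagonal variance 1. Ledoux and Rider [17] showed that, for $0<v\le1$, the top eigenvalue of $\mathsf H_k$ exceeds $2\sqrt k(1+v)$ with probability at most $Ce^{-ckv^{3/2}}$. It lies below $2\sqrt k(1-v)$ with probability at most $Ce^{-ck^2v^3}$. For $v>1$ the upper tail is at most $Ce^{-ckv^2}$.

Put $J(x,s)=\ln x-s^2x/(1+x)$. The coefficients in (10) are nonnegative, so

$$\|\det(s-H)\|_2\le N^Ce^{-N(1+J(x,s))/2}\qquad(0<x\le1).$$

For $x$ close to 1 this follows by using (10) at $1-1/N$. The remaining factors in the Kac–Rice formula are at most $N^Ce^{N(1+J(\sinh^2\rho,s))/2}$. By Cauchy–Schwarz, the mean density in $s$ of critical points satisfying $E$ is therefore at most

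$$N^C\exp\{\tfrac N2[J(\sinh^2\rho,s)-J(x,s)]\}\ \mathbb P_0(E_s)^{1/2}.\tag{11}$$

For $x=\sinh^2\rho\le1$ the square bracket vanishes. For $x=1$ it equals

$$2(\operatorname{artanh}\gamma-\gamma)-\gamma(s^2-4)/2.\tag{12}$$

In case (II), part (a) follows from the first choice of $x$ and regularity.

In case (I), use (12). It is $O(\delta^3)$ on $I$, which gives the second claim of (a). The range $s>2+\delta^2/2$ contributes at most $N^Ce^{-N\delta^3/8}$. If $s=2-v$ with $\delta^2/2\le v\le2$, the exponential in (11) is at most $e^{2N\delta v}$, while a maximum requires $H\le s$. This has probability at most $Ce^{-cN^2v^3}$, and $N^2v^3\ge N\delta v\,K\Lambda/4$. So this range contributes at most $n^{C-cK}$. For $s<0$ the probability is at most $Ce^{-cN^2}$, and (12) supplies an integrable Gaussian factor. This proves (a).

For (b), first count saddles. They require $|s|\le\|H\|$. For $|s|\le2+\gamma^2/6$, expression (12) is at most $-|\gamma|^3/4$. For larger $|s|$, take $x=\sinh^2\rho$ and use the upper tail of $\|H\|$. The mean number of saddles is thus at most $N^Ce^{-cN|\gamma|^3}$.

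By Hölder's inequality the same bound holds with the weight $\sup_S(X-X(o))^2$, whose conditional moments are polynomial in $N$ and $s$. For large $K$ this weighted mean is at most 1.

The numbers of local maxima and of local minima each exceed the number of saddles by at most one. Since $k$ is even and $X$ is symmetric in law, it follows that

$$2\,\mathbb E[X(z)-X(o)]^2=\mathbb E\sum_{\rm crit}(-1)^{\rm index}(X-X(o))^2+O(1).$$

The signed count without the weight is the Euler characteristic 2. Kac–Rice and (9) therefore show that the signed sum has mean

$$2N^2\kappa^4\,\frac{\mathbb E[s^2\det(s-H)]}{\mathbb E\det(s-H)}+2N\xi(\kappa^2).$$

The average of the determinant over $H$ is $N^{-k/2}\mathrm{He}_k(\sqrt Ns)$. For a centred Gaussian $Y$ of variance $v$, $\mathbb E\,\mathrm{He}_k(Y)=(k-1)!!\,(v-1)^{k/2}$. Differentiating in $v$ at $v=\kappa^{-2}$ gives

$$\mathbb E[X(z)-X(o)]^2=Nk\sinh^2\rho+O(N).$$

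The variance of this maximum is $O(N)$ and its mean is nonnegative, so (b) follows. ∎

## 4. Translation invariance along a geodesic

Fix a geodesic, the *axis*. Use Fermi coordinates $(t,w)$, where $t$ is length along the axis, $w\in\mathbb R^N$, and $\operatorname{artanh}|w|$ is the distance to the axis. Define

$$U(t,w)=X(t,w)+N\ln(1-|w|^2),\qquad M(t)=\max_{|w|=\kappa}U(t,w),$$

with the radius (I). The increments of $U$ are stationary in $t$.

Let $z$ attain $M(0)$. The unit vectors at $z$ pointing to the two ends of the axis are $e_\pm=\pm\hat t/\cosh\rho-\kappa\hat r$, so $e_+\cdot e_-=\gamma$. The two Busemann functions give

$$\frac{1-y\cdot e_\pm}{\sqrt{1-|y|^2}}=e^{\mp t}\sqrt{\frac{1-\kappa^2}{1-|w|^2}}.\tag{13}$$

Hence

$$U-U(z)=X_z(y)+N\ln(1-|y|^2)+N\xi(y\cdot e_+)+N\xi(y\cdot e_-)+\nabla U(z)\cdot y.\tag{14}$$

For large $N$, the gradient $\nabla U(z)$ is $-N\epsilon(e_++e_-)$ plus a component along $\hat t$, where $\epsilon=(s-2)/2$.

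Let $d\nu=e^{N/2}d\mathrm{vol}/|S^N|$, and let $d\sigma$ be the uniform probability on $S^N$. Then

$$e^{X_z(y)}(1-|y|^2)^Nd\nu=\lambda(r)\,dr\,\mu_r(d\sigma),\qquad\mu_r(d\sigma)=e^{X_z(y)-N\xi(|y|^2)/2}d\sigma.\tag{15}$$

Here $\lambda=(|y|^2e^{1-|y|^2})^{N/2}\le1$, and $\lambda\ge1/2$ for $r\ge L/4$.

**Lemma 4.** *Let $\mathcal B$ be the slab $|t|\le\eta$, within distance $L$ of the axis. With probability at least $1-n^{C-cK}$, where $C,c$ do not depend on $K$, we have $s\in I$ and*

$$\int_{\mathcal B}e^{U-M(0)}d\nu\le n^{C'},\qquad|M(0)-X(0,0)-N(1-\ln2)|\le C'\sqrt{N\Lambda}.\tag{16}$$

*Proof.* By (13), $|y\cdot\hat t|\le C\eta$ on $\mathcal B$. For small $N$, the first estimate then follows from (14), (15) and Markov's inequality, and the second is trivial.

Let $N$ be large. The second estimate follows from (9) and Lemma 3(a), because $2\kappa^2+\ln(1-\kappa^2)=1-\ln2+O(\delta^2)$ and $N\delta^2\le C'\sqrt{N\Lambda}$.

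For the first, put $\theta=|y\cdot\hat r|$ and $\zeta(\theta)=\xi(\theta)-\theta^2/2\ge\theta^3/3$. When $s\in I$, the last three terms of (14) are at most $Nv(\theta)+O(1)$ on $\mathcal B$, where

$$v(\theta)=2\xi(\kappa\theta)+\tfrac12\delta^2\theta\le\tfrac12\theta^2+\tfrac45\zeta(\theta)+C\delta^3.\tag{17}$$

We used $\kappa^2=(1+\delta)/2$, $2\kappa^3\le3/4$ and Young's inequality. By Lemma 3(a), it suffices to bound a fixed positive moment, under $\mathbb P_0$, of

$$\int_0^{L+2}\lambda\,dr\int e^{Nv}d\mu_r$$

by a power of $n$. Since $v$ is bounded, the first moment handles the region $\theta\ge\theta_1$ for some absolute $\theta_1<1$.

Cut the rest into $O(N)$ bands of width $1/N$ in $y\cdot\hat r$. Let $m_\theta$ be the mass (15) of the band at $\theta\ge0$; negative values are symmetric. Take $j=1/5$ and $\alpha=\theta/(1-\theta)$.

Kahane's inequality [18] says that increasing the covariance pointwise decreases the mean of any concave function of $\int e^{Y-\mathbb EY^2/2}$. By (7), we can use it to compare $X_z$, plus an independent Gaussian constant of variance $N\phi(\alpha)$, with $\sqrt{N\alpha}\,G\cdot y$. We obtain

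$$\mathbb Em_\theta^j\le e^{j(1-j)N\phi(\alpha)/2}\ \mathbb E\Big(\int_{\rm band}e^{\sqrt{N\alpha}\,G\cdot y-N\alpha|y|^2/2}\lambda\,dr\,d\sigma\Big)^j.$$

Write $G=(G_r,G_\perp)$. Let $u$ be the component of $y$ along $G_\perp$, and let $\chi=|y|^2-(y\cdot\hat r)^2-u^2$. At fixed $r$, the density of $(y\cdot\hat r,u)$ under $\lambda\,d\sigma$ is at most $N\chi^{(N-3)/2}e^{N(1-|y|^2)/2}$. Maximizing over $u$ and $\chi$ bounds the last integral by

$$n^C\exp\Big\{\sqrt{N\alpha}\,\theta G_r+\frac{C|G_r|}{\sqrt N}+\frac\theta2|G_\perp|^2-\frac N2\big[(1+\alpha)\theta^2+\ln(1+\alpha)\big]\Big\}.$$

The Gaussian average now gives

$$\mathbb Em_\theta^j\le n^Ce^{N[-j\xi(\theta)+\xi(j\theta)/2+j^2(\xi(\theta)-\theta^2)/2]}\le n^Ce^{-jN[\theta^2/2+(1-j)\zeta(\theta)]},$$

where we used $\xi(j\theta)\le j^2\xi(\theta)$. This cancels (17) up to $e^{CN\delta^3}=n^{CK}$. Sum over the bands, using subadditivity of the $j$-th power. ∎

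Since $K$ is arbitrary, we also have the following overwhelming estimate, which does not mention $\rho$:

$$\ln\int_{\mathcal B}e^Ud\nu\le X(0,0)+N(1-\ln2)+C(\sqrt{N\Lambda}+\Lambda).\tag{18}$$

**Lemma 5.** *For large enough $K$, it is non-negligible that $s\in I$, that (16) holds, that $|\hat t\cdot\nabla U(z)|\le1$, and that*

$$\int e^{U-M(0)}d\nu\le n^C,\tag{19}$$

*where the integral is over $|t|\le L$, within distance $L$ of the axis.*

*Proof.* The variable $M(t)-M(0)$ is centred and subgaussian with variance parameter $CN(1+|t|)$. So, with probability at least $1/2$, the maximum of $M(t)-|t|/L$ over $t\in\eta\mathbb Z$ is attained in $|t|\le n^6$. Some grid point is therefore the maximizer with probability at least $n^{-12}/5$. Translating this point to the origin gives

$$\mathbb P\big(M(t)\le M(0)+|t|/L\ \text{ for all }t\in\eta\mathbb Z\big)\ge n^{-12}/5.$$

This exponent does not depend on $K$. We can therefore choose $K$ so that Lemma 4 also holds on all $O(n^8)$ slabs that cover $|t|\le L$. Summing over the slabs gives (19). The inequalities at $t=\pm\eta$ and regularity bound the $\hat t$-derivative by $1/L+Cn^3\eta$. ∎

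From now on $K$ is fixed.

## 5. The landscape at the freezing temperature

For $\Omega\subset S^N$ define

$$W(\beta,r,\Omega)=\int_\Omega\exp\{\beta X_z(\sigma\tanh r)-\tfrac12N\beta^2\xi(\tanh^2r)\}\,d\sigma,\qquad W_r=W(1,r,S^N).$$

Let $\mathbb Q_e^r$ be the law $\mathbb P_0$ tilted by the density of $\mu_r$ at the direction $e$. It adds the following function to $X_z$:

$$N\xi(y\cdot e\tanh r)\le N\xi(y\cdot e).\tag{20}$$

**Proposition 6.** *Suppose $\sigma(\Omega)\ge n^{-C}$ and $\max(1,\beta)\tanh^2r\le\tanh^2(L/2)$. Under $\mathbb P_0$, the variable $W=W(\beta,r,\Omega)$ satisfies $\mathbb E\min(W,1)\ge n^{-C'}$, and $W\ge n^{-C'}$ overwhelmingly.*

*Proof.* Let $N$ be large. Restrict (19) to the shell $L/2\le r\le L/2+1$ around $z$, insert (14) and (15), and apply Lemma 3(a). By Fubini and Markov, there are a fixed radius $r$ in this shell and a fixed $|\epsilon|\le\delta^2/4$ such that

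$$\int e^{N[\xi(y\cdot e_+)+\xi(y\cdot e_-)-\epsilon y\cdot(e_++e_-)]}\mu_r(d\sigma)\le n^C\tag{21}$$

is non-negligible under $\mathbb P_0$.

The linear term is too large to discard, so we absorb it into the reference measure. Let $\alpha\in[\delta/2,2\delta]$ solve $\alpha^2-\delta\alpha+\epsilon=0$, and put $f=\alpha e_--\epsilon e_+$. Then

$$f\cdot e_+=\alpha^2,\qquad|f|^2=\alpha^2+O(\delta^4).$$

The tangent (7) with slope $\alpha+\epsilon$ gives

$$\xi(y\cdot e_-)-\epsilon y\cdot(e_++e_-)\ge f\cdot y-\alpha^2/2-C\delta^3.$$

Let $\mathcal E$ be the set of directions whose angle with $f$ is within $1/N$ of the angle between $e_+$ and $f$. The cosine of that angle is $\alpha+O(\delta^3)$. Therefore

$$n^{-C}e^{N\alpha^2/2}\le\int_{\mathcal E}e^{Nf\cdot\sigma}d\sigma\le\int e^{Nf\cdot\sigma}d\sigma\le e^{N|f|^2/2}\le n^Ce^{N\alpha^2/2}.\tag{22}$$

Put $W^f=\int e^{Nf\cdot\sigma}d\mu_r\big/\int e^{Nf\cdot\sigma}d\sigma$. By (20)–(22), $\mathbb Q^r_{e_+}(W^f\le n^C)\ge n^{-C}$. The same holds for every $e\in\mathcal E$, because a rotation takes $(e,f)$ to $(e_+,f')$ with $|f'-f|\le1/N$.

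Now $\mathbb E\min(W^f,1)$ is the average of $\mathbb Q_e^r[\min(1,1/W^f)]$ over $e$ with density proportional to $e^{Nf\cdot e}$. By (22) it is at least $n^{-C}$. The average of $W^f$ over all rotations of $f$ is $W_r$, so concavity gives

$$\mathbb E\min(W_r,1)\ge n^{-C}.$$

For small $N$ the same argument works with $f=0$, using $\xi\ge0$ and $|\nabla U(z)|\le C\Lambda$.

For $(\beta,r)$ as in the statement, every Taylor coefficient of the covariance is at most the corresponding one in the case just treated. Conditional Jensen therefore extends the bound to $W(\beta,r,S^N)$. Rotation invariance gives

$$\mathbb E\min(W(\beta,r,\Omega),1)\ge\sigma(\Omega)\,\mathbb E\min(W(\beta,r,S^N),1).$$

Finally, apply Lemma 1 to $\ln W$, using $\mathbb EW\le1$. ∎

## 6. The glassy phase

Let $d\mathsf a$ denote hyperbolic area multiplied by $N^{N/2}$. We use $N^{N/2}|S^N|\ge c(2\pi e)^{N/2}$. On any hypersurface, the area element seen from a point at distance $r$ is at least $|S^N|\sinh^N r\,d\sigma$.

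**Proposition 7.** *Let $1/n\le T\le1-1/n$ and $R/2\le b\le2R$. For a fixed point $o$, it is non-negligible that*

$$T\ln\int_{\cosh d(o,\cdot)=b}e^{\beta X_o}d\mathsf a\ge N(2\ln b+\psi(T))-C\Lambda.\tag{23}$$

*Proof.* Put $o$ at $t=0$ on the axis. The Klein coordinate at $o$ is then $y=(\tanh t,\,w/\cosh t)$. Let $e$ be the direction of the axis, and put

$$\tilde U=X_o(y)+N\ln(1-|y|^2)+N\xi(y\cdot e).$$

Define $r'$ and $\tau$ by

$$\tanh^2r'=T\tanh^2(L/2),\qquad\cosh\tau\cosh\rho\cosh r'=b.$$

Then $\tau=\ln R+O(\Lambda)$. Let $\Sigma$ be the shell $L/2-1\le d(o,\cdot)\le L/2$. Let $D$ be the part of the sphere in (23) with $|t-\tau|\le1$. We claim that it is non-negligible that

$$\int_\Sigma e^{\tilde U}d\nu\le n^C\quad\text{and}\quad T\ln\int_De^{\beta\tilde U}d\mathsf a\ge N\psi-C\Lambda.\tag{24}$$

The claim implies the proposition. Indeed, let $\overline W=\int_{L/2-1}^{L/2}W_r\,dr$. The event $E$ in (23) is rotation invariant, so

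$$\mathbb P(E)=\int_{L/2-1}^{L/2}\mathbb Q_e^r[\mathbf 1_E/\overline W]\,dr.$$

The two sides of (20) differ by $o(1)$ when $t\le\tau+1$. After the shift (20), the first condition in (24) gives $\overline W\le2n^C$ and the second gives $E$.

We prove (24) by dividing the axis into three parts.

*The first third.* Proposition 6 and concavity give $\mathbb E\min(\overline W,1)\ge n^{-C}$. Thus $\mathbb Q_e^r(\overline W\le n^C)\ge n^{-C}$ for some $r$. It follows that the event

$$E_1:\qquad\ln\int_{\Sigma\cap\{t\le\tau/3\}}e^{\tilde U}d\nu\le C\Lambda$$

is non-negligible.

*The last third.* Apply Lemma 5 at $t=\tau$, and let $z$ attain $M(\tau)$. Consider directions $\sigma$ at $z$ with $|\sigma\cdot\hat t|\le\eta$ and, for large $N$, also $|\sigma\cdot\hat r|\le\eta$. They have measure at least $n^{-C}$.

The direction from $z$ to $o$ lies in the span of $\hat t$ and $\hat r$, and equals $-\hat t$ for small $N$. By the hyperbolic law of cosines, these rays meet $D$ at distance $r'+O(\eta)$ from $z$. By (14) and regularity, at those points

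$$U\ge M(\tau)+X_z(\sigma\tanh r')+N\ln(1-\tanh^2r')-C\Lambda.$$

Proposition 6 applies at $(\beta,r')$, and Lemma 3(a) transfers its overwhelming estimate to $z$. We also have the identity

$$\ln(1-T)+\frac\beta2\xi(T)+\frac T2\ln\frac{2\pi eT}{1-T}=\psi(T).$$

Hence the event $E_2$ defined by the following three conditions is non-negligible:

$$\ln\int_{\Sigma\cap\{t\ge2\tau/3\}}e^Ud\nu\le M(\tau)+C\Lambda,\qquad T\ln\int_De^{\beta U}d\mathsf a\ge M(\tau)+N\psi-C\Lambda,$$

$$|M(\tau)-X(\tau,0)-N(1-\ln2)|\le C\sqrt{N\Lambda}.$$

*Joining the two ends.* The event $E_1$ depends on $X_o$ in $t\le\tau/3$. The event $E_2$ depends on $X-X(\tau,0)$ in $t\ge2\tau/3$. The covariance between these two fields is $N[\xi(y\cdot y')-\xi(y\cdot e\tanh\tau)]$.

Let $t_+=\max(t,0)$ at the first point. The two arguments of $\xi$ differ by at most $C(e^{-4\tau/3}+e^{-|t|-2\tau/3})$, and $|\xi'|\le Ce^{2t_+}$ between them. So the covariance is at most $CNe^{-\tau/3}$.

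Both events are defined by functionals that are $C$-Lipschitz in the supremum norm. Relax their inequalities by 1 and use Lipschitz cutoffs. The Gaussian covariance identity then gives, for the relaxed events,

$$\mathbb P(E_1\cap E_2)\ge n^{-C}-CNe^{-\tau/3}.$$

This is non-negligible once $C_0$ is large. This step is the main reason for the lower bound on $R$.

*The middle third.* For $t\ge\tau/3$, formula (6) and regularity give

$$\tilde U=U+\Theta+o(1),\qquad\Theta=-X(o)-e\cdot\nabla X(o)-N(1-\ln2).$$

Put $\Delta=\sqrt{N\tau\Lambda}$. Overwhelmingly, $|X(t,0)-X(o)|\le C\Delta$ at all grid points of $[0,\tau]$ and at $t=\tau$, and $|e\cdot\nabla X(o)|\le C\Delta$. By (18), the middle third of $\Sigma$ then contributes at most $e^{C\Delta}$ to $\int e^{\tilde U}d\nu$. On $E_2$ we also get $|M(\tau)+\Theta|\le C\Delta$.

Fix a unit interval containing $M(\tau)+\Theta$, at a polynomial cost in probability. There is then a deterministic $\ell=O(\Delta)$ for which the following is non-negligible. The logarithms of $\int e^{\tilde U}d\nu$ over the three parts of $\Sigma$ are at most

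$$C\Lambda,\qquad C\Delta,\qquad\ell+C\Lambda,$$

respectively, and $T\ln\int_De^{\beta\tilde U}d\mathsf a\ge\ell+N\psi-C\Lambda$.

*A Cameron–Martin shift.* For $0<u<v$ with $v-u\ge1$, put

$$\chi_{u,v}(t)=\frac{\xi(\tanh t\tanh v)-\xi(\tanh t\tanh u)}{2(v-u)}=\frac12+\frac{\ln\cosh(t-u)-\ln\cosh(t-v)}{2(v-u)}+O(e^{-2u}).$$

This is a smoothed step from 0 to 1 across $[u,v]$, with exponentially small tails. It is the covariance of $X_o$ with a multiple of an increment of $X_o$ along the axis. Its squared Cameron–Martin norm is therefore at most $1/(2N(v-u))$.

Take $B=C'\Delta\ge|\ell|$ with $C'$ large, and set

$$\Psi=-B\,\chi_{\tau/9,\,2\tau/9}+(B-\ell)\,\chi_{7\tau/9,\,8\tau/9}.$$

Up to $o(1)$, this function is nonpositive on the first third and equals $-B$ on the middle third. It is at most $-\ell$ on the last third and equals $-\ell$ on $D$. So $X_o+\Psi$ satisfies (24) with probability at least $n^{-C}$.

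Finally, $\|\Psi\|^2\le C\Delta^2/(N\tau)=C\Lambda$. By the Cameron–Martin formula and Cauchy–Schwarz, $X_o$ itself satisfies (24) with probability at least $n^{-2C}e^{-\|\Psi\|^2}$. ∎

## 7. Return to the Euclidean sample

It remains to prove the right inequality in (5), for $1/n\le T\le1-1/n$ and for $1\le T\le A$.

Let $o=(0,\sqrt{R^2+1})$. The hemisphere $|x|^2+h^2=R^2+1$ is totally geodesic, and the sample is the part of the horosphere $h=1$ inside it.

For large $N$, take the sphere $S$ of Section 3 inside this hemisphere. If necessary, also impose $x_N=0$ so that $k$ is even. Choose

$$\sinh\rho=\min(\beta,1-\delta).$$

The maximizer is $z=(x_z,b)$ with $b=\sqrt{R^2+1}/\cosh\rho$. The normal space to $S$ at $z$ has dimension at most three and contains both $\nabla X(z)$ and the vertical direction. For small $N$, take $z=o$ and use the vertical line in place of this normal space.

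Let $\Omega$ be the set of directions at $z$ that point into the hemisphere and whose component in this space has length at most $\eta$. Then $\sigma(\Omega)\ge n^{-C}$. The corresponding rays meet $h=1$ in a subset $\Gamma$ of the sample. By (6), overwhelmingly,

$$T\ln Z\ge X(z)+T\ln Z_\Gamma-C\Lambda.\tag{25}$$

We first estimate $Z_\Gamma$ under $\mathbb P_0$. By (8), regularity and the area inequality,

$$T\ln Z_\Gamma\ge T\ln\int_{\cosh d(z,\cdot)=b,\ \sigma\in\Omega}e^{\beta X_z}d\mathsf a-C.\tag{26}$$

Suppose $T<1$. Given the integral over the whole sphere, rotation invariance shows that $\Omega$ carries a fraction at least $\sigma(\Omega)/2$ of it with probability at least $\sigma(\Omega)/2$. By Proposition 7, the bound

$$T\ln Z_\Gamma\ge N(2\ln b+\psi(T))-C\Lambda\tag{27}$$

is therefore non-negligible. Its left side is convex in the field, and Lemma 2(b) supplies the upper tail. Lemma 1 makes (27) overwhelming.

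Suppose $T\ge1$. Then (26) and Proposition 6 give directly, and overwhelmingly,

$$T\ln Z_\Gamma\ge N\big[(\beta+T)\ln b-\beta/2+(T/2)\ln(2\pi e)\big]-C\Lambda.\tag{28}$$

Lemma 3(a) transfers (27) and (28) to the random point $z$. The negative part of $T\ln Z-X(z)$ has second moment at most $n^C$, so the exceptional event does not affect the mean. Take expectations in (25) and use Lemma 3(b).

Write $x=\sinh\rho$ and $\bar\beta=\min(\beta,1)$. The part of the resulting lower bound on $-F/N$ that depends on $\rho$ is

$$x-\tfrac12(\bar\beta+1/\bar\beta)\ln(1+x^2).$$

At $x=\bar\beta$ the full expression equals $p(T,R)+O(R^{-2})$. The derivative in $x$ is $(x-\bar\beta)(x-1/\bar\beta)/(1+x^2)$, so our choice of $\rho$ loses at most $CN\delta^3=O(\Lambda)$ in $-F$. For small $N$ the loss is $O(N)=O(\Lambda)$. Thus $-F\ge Np-C\Lambda$, which together with Lemma 2(a) proves the theorem. ∎
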